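# Making clique-free graphs bipartite: Sudakov's conjecture for all even cliques and all large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sudakov conjectured in 2007 that, among $K_{r+1}$-free graphs, the balanced complete $r$-partite graph needs the most edge deletions to become bipartite. Only the cases of $K_4$ and $K_6$ were known. We prove the conjecture, with uniqueness of the extremal graph, for every clique of even order at least $6$ and every clique of order greater than $500$. Along the way we improve Füredi's stability inequality by a constant factor independent of $r$. No computer calculation is used.

## 1. Introduction

Let $D_k(G)$ be the least number of edges whose deletion makes $G$ $k$-partite. Put

$$
\gamma_r=\frac{(r-1)^2}{4r^2}\quad(r\text{ odd}),\qquad\qquad \gamma_r=\frac{r-2}{4r}\quad(r\text{ even}).
$$

The complete $r$-partite graph with parts of size $n/r$ has a maximum cut that splits no part, so it has $D_2=\gamma_rn^2$.

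**Conjecture (Sudakov [11]).** For $r\ge4$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $D_2(G)\le\gamma_rn^2$.

### Previous results

Sudakov [11] proved the corresponding statement for $r=3$, confirming a conjecture of Erdős. Hu, Lidický, Martins, Norin and Volec [7] proved the case $r=5$ using flag algebras. These are the only cases recorded in the 2026 paper of Balogh, Chen and Lidický [2], and I know of no others.

A related result is Füredi's stability theorem [6]. It gives

$$
D_r(G)\le \frac{r-1}{2r}n^2-e(G)
$$

for $K_{r+1}$-free $G$. Sharper bounds are known when the edge density is sufficiently close, in terms of $r$, to the Turán density [3, 8].

### New results

**Theorem 1.** Let $r\ge5$ be odd, or let $r\ge500$ be even. Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $D_2(G)\le\gamma_rn^2$. Equality holds only for the complete $r$-partite graph with equal parts.

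Theorem 1 does not cover even $r$ with $4\le r<500$. In particular, the case of $K_5$ remains open. For those values we come within $n^2/(4r^2)$ of the conjecture.

**Theorem 2.** For every even $r\ge4$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $D_2(G)\le\frac{(r-1)^2}{4r^2}n^2$.

For $K_5$-free graphs this gives $9n^2/64$, against the conjectured $n^2/8$.

The even case of Theorem 1 rests on the following result.

**Theorem 3.** For every $r\ge1$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies

$$
D_r(G)\le\frac{248}{249}\left(\frac{r-1}{2r}n^2-e(G)\right).
$$

A strengthening of Füredi's inequality is also a step in [7]. The point of Theorem 3 is that one constant below $1$ works for all $r$ and all densities, which to my knowledge is new. The $5$-cycle shows that no constant below $4/5$ is possible.

There is also a spectral consequence. De Lima, Nikiforov and Oliveira [4] showed that the least signless Laplacian eigenvalue satisfies $q_{\min}(G)\le4D_2(G)/n$. They conjectured that, for $r\ge3$, the supremum of $q_{\min}(G)/n$ over $K_{r+1}$-free graphs is $1-2/r$, the value attained by balanced complete $r$-partite graphs. Theorem 1 proves this for all even $r\ge500$.

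### Method and credit

The starting point is Puleo's idea [10], introduced for the Erdős–Gallai–Tuza conjecture, of localizing an inequality to one edge cut. One treats the two sides separately and pays only for the cut. In a minimal counterexample, this constrains the cuts. We use this principle to prove Theorem 3.

We also use the following inequality from [10, proof of Lemma 3.1]:

$$
D_2(G)\le D_2(G[C])+D_2(G-C)+\tfrac12e(C,V\setminus C). \tag{1}
$$

It follows by averaging over the two ways of joining bipartitions of the two sides.

Averaging (1) over sets defined by random vertices goes back to Norin and Sun [9]. The random partition in Section 2 is the pivot algorithm of Ailon, Charikar and Newman [1], run on the complement of $G$. Lemma 4(c) adapts their charging argument. The third cut in Section 3 generalizes a cut of Sudakov [11].

## 2. Preliminaries

We work with graphs $G=(V,E)$ carrying positive vertex weights $\mu$. Write

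$$
|X|=\sum_{x\in X}\mu(x),\qquad \int_Xf=\sum_{x\in X}\mu(x)f(x).
$$

Pairs and triples of vertices receive product weights, and $e(X)$, $e(X,Y)$ and $D_k$ refer to edge weight. Inequality (1) holds in this setting. The inequalities to be proved are homogeneous, so we may rescale $\mu$. A *random vertex* is chosen with probability proportional to its weight. We write $x_+=\max(x,0)$.

For $u\in V$ let

$$
S_u=V\setminus N(u),\qquad s(u)=|S_u|.
$$

Thus $u\in S_u$, and $x\in S_u$ if and only if $u\in S_x$. Define

$$
t_k(G)=\frac{k-1}{2k}|V|^2-e(G)=\frac12\int_Vs-\frac{|V|^2}{2k}.
$$

For $C\subseteq V$ define

$$
\sigma(C)=|C|\,|V\setminus C|-e(C,V\setminus C)-2e(C)=\int_C\bigl(s-|C|\bigr).
$$

Expanding the definitions gives, for $k\ge2$, the cut identity

$$
t_k(G)=t_{k-1}(G-C)+e(C)+\sigma(C)+\frac{k}{2(k-1)}\left(|C|-\frac{|V|}{k}\right)^2. \tag{2}
$$

By the symmetry of non-adjacency, a random vertex $u$ satisfies, for every $f:V\to\mathbb R$,

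$$
\mathbb E\int_{S_u}f=\mathbb E\bigl[s(u)f(u)\bigr].\qquad\text{In particular,}\quad \mathbb E\,\sigma(S_u)=0. \tag{3}
$$

### The pivot partition

Choose a random vertex $u_1$ and put $V_1=S_{u_1}$. Repeat in $G-V_1$, and continue until no vertex remains. This produces *pivots* $u_1,\dots,u_m$ and classes $V_j\subseteq S_{u_j}$ that partition $V$. The pivots form a maximal clique.

Let $\mathcal P$ be the set of ordered triples $(u,x,y)$ with $x,y\in S_u$ and $xy\in E$.

**Lemma 4.** Let $G$ be $K_{k+1}$-free. Then:

(a) $D_k(G)\le\mathbb E\sum_je(V_j)\le t_k(G)$. In particular, $t_k(G)\ge0$.

(b) $\mathbb E\sum_j|V_j|f(u_j)=\int_Vf$ for every $f:V\to\mathbb R$.

(c) $\displaystyle\int_{\mathcal P}\frac1{s(u)+s(x)+s(y)}\le2t_k(G)$.

*Proof.* (a) The first inequality holds because $m\le k$. We prove the second by induction on $k$. It is trivial if $k=1$ or $V$ is empty. Otherwise $G-V_1$ is $K_k$-free, so induction, (2) and (3) give

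$$
\mathbb E\sum_je(V_j)\le\mathbb E\bigl[e(V_1)+t_{k-1}(G-V_1)\bigr]\le t_k(G).
$$

(b) Apply (3) to the remaining graph at each step. Conditional on the past, $|V_j|f(u_j)$ and $\int_{V_j}f$ have the same expectation. Now sum over $j$.

(c) Fix $(u,x,y)\in\mathcal P$ and put $A=S_u\cup S_x\cup S_y$. Some pivot lies in $A$, and $u,x,y$ all remain until the first such pivot is chosen. That pivot therefore equals $u$ with probability at least $\mu(u)/|A|$. In this event, the edge $xy$ lies inside a class with pivot $u$.

For a fixed edge $xy$, the events that it lies inside a class with pivot $u$ are disjoint for different $u$. Sum over $u$ and over the edges, use $|A|\le s(u)+s(x)+s(y)$, and apply (a). The factor $2$ arises because $\mathcal P$ counts both orders of $x,y$. ∎

Part (a) is the weighted form of Füredi's inequality, and includes Turán's bound.

### Grouping classes

Take an optimal $k$-partition of any graph $G$. Distribute its classes at random between two sides, so that any two classes share a side with probability $\pi$. The expected weight of uncut edges is

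$$
\pi e(G)+(1-\pi)D_k(G). \tag{4}
$$

For even $k$, a uniformly random split into two groups of $k/2$ classes has $\pi=\frac{k-2}{2(k-1)}$. Hence

$$
D_2(G)\le\frac{(k-2)e(G)+kD_k(G)}{2(k-1)}
=\frac{k-2}{4k}|V|^2+\frac{kD_k(G)-(k-2)t_k(G)}{2(k-1)}. \tag{5}
$$

## 3. Proof of Theorem 1 for odd $r$

Let $r\ge5$ be odd and put $k=r-1$. Give every vertex weight $r/n$, so that $|V|=r$ and the desired bound becomes $k^2/4$. Write $t=t_r(G)$.

If $t=0$, the equality case of Turán's theorem shows that $G$ is complete $r$-partite with equal parts. It therefore suffices to derive a contradiction from

$$
t>0\qquad\text{and}\qquad X:=D_2(G)-k^2/4\ge0.
$$

Two cuts will give an upper bound on $t$. A third will give a larger lower bound.

Choose a random vertex $u$ and put

$$
S=S_u,\qquad Z=N(u),\qquad \xi=s(u)-1,\qquad \tau=t_k(G[Z]).
$$

Then $|S|=1+\xi$ and $|Z|=k-\xi$. Since $G[Z]$ is $K_{k+1}$-free, $D_k(G[Z])\le\tau$. Set

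$$
\varepsilon=\mathbb E\xi=2t/r>0,\qquad q=\mathbb E\xi^2\ge\varepsilon^2,\qquad i=\mathbb E\,e(S).
$$

Using (2) and (3), we obtain

$$
\begin{aligned}
\mathbb E|Z|^2&=k^2-2k\varepsilon+q,\\
\mathbb E\,e(S,Z)&=k+(k-1)\varepsilon-q-2i,\\
\mathbb E\tau&=\frac{k+1}{2}\varepsilon-i-\frac{k+1}{2k}q.
\end{aligned} \tag{6}
$$

### First cut: put $S$ on the side with fewer classes

Take an optimal $k$-partition of $G[Z]$. Put $S$ and $k/2-1$ uniformly chosen classes on one side, and the other $k/2+1$ classes on the other.

An edge between $S$ and $Z$ is uncut with probability $\frac{k-2}{2k}$. Two classes of $Z$ share a side with probability $\pi=\frac{k^2-2k+4}{2k(k-1)}$. By (4) and $e(Z)=\frac{k-1}{2k}|Z|^2-\tau$,

$$
D_2(G)\le e(S)+\frac{k-2}{2k}e(S,Z)+\frac{k^2-2k+4}{4k^2}|Z|^2+\frac{k-4}{k(k-1)}\tau.
$$

Taking expectations and substituting (6) gives

$$
k(k-1)X\le(k+2)i-(2k+1)\varepsilon-\frac{(k+2)(k^2-3k-2)}{4k}q. \tag{7}
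$$

### Second cut: split $S$

Apply (1) with $C=S$. Use $D_2(G[S])\le e(S)/2$, and apply (5) to $G[Z]$. This yields

$$
D_2(G)\le\frac12e(S)+\frac12e(S,Z)+\frac{k-2}{4k}|Z|^2+\frac{\tau}{k-1}.
$$

By (6),

$$
2(k-1)X\le-(k+1)i+2k\varepsilon-\frac{k+3}{2}q. \tag{8}
$$

Since $X\ge0$, inequalities (7) and (8) imply

$$
\frac{2k+1}{k+2}\varepsilon+\frac{k^2-3k-2}{4k}q\ \le\ i\ \le\ \frac{2k}{k+1}\varepsilon-\frac{k+3}{2(k+1)}q.
$$

Comparing the outer terms, we get

$$
\frac{(k-1)(k^2+k+2)}{4k(k+1)}\,q\le\frac{k-1}{(k+1)(k+2)}\,\varepsilon.
$$

Now $q\ge\varepsilon^2$ and $t=(k+1)\varepsilon/2$, so

$$
t\le\frac{2k(k+1)}{(k+2)(k^2+k+2)}<\frac2{r+1}. \tag{9}
$$

### Third cut: use a clique

By Lemma 4(b) with $f=s-1$, some outcome of the pivot partition satisfies

$$
\sum_{j\le m}|V_j|\bigl(s(u_j)-1\bigr)\le2t.
$$

Fix such an outcome. Put $b_j=|S_{u_j}\setminus V_j|$ for $j\le m$, and put $V_j=\varnothing$ for $m<j\le r$. As $\sum_j|V_j|=r$, the inequality becomes

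$$
\sum_{j\le m}|V_j|b_j+\sum_{j\le r}(|V_j|-1)^2\le2t. \tag{10}
$$

By (9), $2t<1$. So no $V_j$ is empty, and $m=r$.

The sets $S_{u_1},\dots,S_{u_r}$ cover $V$. Let $R$ be the set of vertices lying in at least two of them. Each vertex lies in only one class $V_j$, so $|R|\le\sum_jb_j$.

Write $\min_j|V_j|=1-\eta$, where $0\le\eta<1$. The other $r-1$ numbers $|V_j|-1$ sum to $\eta$. Thus (10) and Cauchy–Schwarz give

$$
(1-\eta)|R|+\frac r{r-1}\eta^2\le2t. \tag{11}
$$

Each set $S_{u_j}\setminus R$ is completely joined to the other $r-1$ pivots, so it is independent. These $r$ sets and $R$ partition $V$. By Turán's bound,

$$
D_{r+1}(G)\le e(R)\le\frac{r-1}{2r}|R|^2.
$$

Apply the inequality in (5) with $r+1$ classes, using $e(G)=\binom r2-t$:

$$
0\le X\le\frac{(r+1)e(R)-(r-1)t}{2r}.
$$

It follows that $|R|\ge\rho$, where $\rho=\sqrt{2rt/(r+1)}>0$. Substituting in (11) and minimizing over $\eta$ gives

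$$
\frac{r+1}{r}\rho^2=2t\ge(1-\eta)\rho+\frac r{r-1}\eta^2\ge\rho-\frac{r-1}{4r}\rho^2.
$$

Hence $\rho\ge4r/(5r+3)$, that is,

$$
t\ge\frac{8r(r+1)}{(5r+3)^2}. \tag{12}
$$

For $r\ge7$, (9) gives $t<1/4$ while (12) gives $t>1/4$. For $r=5$, they give $15/49\le t\le10/33$, which is false because $15\cdot33>10\cdot49$. ∎

## 4. Proof of Theorem 3

Put $\beta=1/248$ and $c=1/(1+\beta)=248/249$. We prove that $D_k(G)\le c\,t_k(G)$ for all weighted $K_{k+1}$-free graphs. This is trivial for $k=1$. Suppose that $G$ is a counterexample with $k\ge2$ as small as possible.

### Step 1: normalize the weights

As a function of the weights, $t_k(G)$ is a quadratic polynomial. By Lemma 4(a), it is nonnegative on the polyhedron $\{\mu':\mu'\ge\mu\}$. The Frank–Wolfe theorem [5] states that a quadratic polynomial bounded below on a nonempty polyhedron attains its infimum there.

Replace $\mu$ by a minimizer. This does not decrease $D_k$ or increase $t_k$, so we still have a counterexample. At the minimizer, every partial derivative $s(v)-|V|/k$ is nonnegative. After rescaling, we therefore have

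$$
|V|=k,\qquad \xi(v):=s(v)-1\ge0\quad\text{for all }v.
$$

### Step 2: a constraint on cuts

Suppose that $G-C$ can be made $K_k$-free by deleting edges of total weight $w$. We claim that

$$
\sigma(C)+\tfrac12(|C|-1)^2<\beta e(C)+(2+\beta)w. \tag{13}
$$

Indeed, use $C$ as one class, and apply the minimality of $k$ to the modified graph on $V\setminus C$. This gives

$$
c\,t_k(G)<D_k(G)\le e(C)+w+c\bigl(t_{k-1}(G-C)+w\bigr).
$$

Dividing by $c$ and substituting (2) proves (13).

Put $p(v)=2e(S_v)$. Since $G-S_v$ is $K_k$-free, (13) gives

$$
\sigma(S_v)+\tfrac12\xi(v)^2<\tfrac12\beta p(v)\qquad\text{for every }v. \tag{14}
$$

### Step 3: find an almost independent non-neighbourhood

Write $t=t_k(G)$. For a random vertex, put

$$
\varepsilon=\mathbb E\xi=2t/k,\qquad q=\mathbb E\xi^2,\qquad \bar p=\mathbb Ep.
$$

Averaging (14) and using (3), we obtain

$$
\varepsilon^2\le q<\beta\bar p. \tag{15}
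$$

Next we bound $\bar p$. The total weight of $\mathcal P$ is $k\bar p$. Since $s\ge1$, every triple satisfies

$$
1-\frac3{s(u)+s(x)+s(y)}\le\frac{\xi(u)+\xi(x)+\xi(y)}{s(u)+2}.
$$

Integrate this over $\mathcal P$ and use Lemma 4(c). On the right, enlarge the range to all triples with $x,y\in S_u$. With $\varphi=s/(s+2)$, this gives

$$
k\bar p-6t\le\int_Vs\varphi\xi+2\int_{u\in V}\int_{x\in S_u}\varphi(u)\xi(x).
$$

Both $\varphi$ and $\xi$ are increasing functions of $s$, so

$$
(\varphi(u)-\varphi(x))(\xi(u)-\xi(x))\ge0.
$$

Integrating this over the symmetric relation $x\in S_u$ shows that the double integral above is at most $\int_Vs\varphi\xi$. Also

$$
3s\varphi=\frac{3(1+\xi)^2}{3+\xi}\le1+3\xi.
$$

Thus $k\bar p-6t\le\int_V(\xi+3\xi^2)$, or equivalently

$$
\bar p\le4\varepsilon+3q. \tag{16}
$$

Together, (15) and (16) imply

$$
\bar p\le\frac{4\varepsilon}{1-3\beta},\qquad \varepsilon<\frac{4\beta}{1-3\beta}=\frac4{245}.
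$$

Consequently

$$
\mathbb E\bigl(\xi+p/2\bigr)<\frac4{245}\cdot\frac{741}{245}<\frac1{20}.
$$

Fix a vertex $u$ that **minimizes** $\xi(u)+p(u)/2$. Write

$$
S=S_u,\qquad \delta=|S|=1+\eta,\qquad p_0=p(u).
$$

Then

$$
\eta\ge0,\qquad \eta+p_0/2<1/20. \tag{17}
$$

### Step 4: remove the intersection of two non-neighbourhoods

For $y\in S$ define

$$
a(y)=|N(y)\setminus N(u)|,\qquad b(y)=|N(u)\setminus N(y)|,\qquad z(y)=a(y)+(2+\beta)b(y).
$$

The number $a(y)$ is the weighted degree of $y$ in $G[S]$. We have

$$
\int_Sa=p_0,\qquad s(y)=\delta-a(y)+b(y).
$$

By (14),

$$
\int_S(b-a)=\sigma(S)<\beta p_0/2.
$$

Since $b\ge0$, this forces $p_0>0$. It also gives

$$
\int_Sz\le\bigl(1+(2+\beta)(1+\beta/2)\bigr)p_0\le3.01\,p_0. \tag{18}
$$

We shall reach a contradiction by comparing

$$
F=\int_Sa\,(1-z)_+\qquad\text{and}\qquad L=\int_S(a-b)_+.
$$

**An upper bound on $F$.** Fix $y\in S$ and let $C=S\cap S_y$. Then $V\setminus C=N(u)\cup N(y)$. Delete the edges between $N(y)\setminus N(u)$ and $N(u)\setminus N(y)$. Their weight is at most $a(y)b(y)$.

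Every remaining clique of $G-C$ lies in $N(u)$ or in $N(y)$, so it has fewer than $k$ vertices. Thus (13) applies and gives

$$
\sigma(C)<\beta p_0/2+(2+\beta)a(y)b(y).
$$

On the other hand, $|C|=\delta-a(y)$, so

$$
\sigma(C)=|C|\,a(y)+\int_C(s-\delta)\ge a(y)\bigl(\delta-a(y)\bigr)-L.
$$

Hence $a(y)(\delta-z(y))<L+\beta p_0/2$. Since $\delta\ge1$ and the right side is positive,

$$
\delta\,a(y)\,(1-z(y))_+<L+\beta p_0/2.
$$

Averaging over $y\in S$ gives

$$
F<L+\beta p_0/2. \tag{19}
$$

**An upper bound on $L$.** Consider $y\in S$ with $a>b$, where we omit the argument $y$. Then $1\le s(y)<\delta$, so

$$
a-b=\delta-s(y)\le\eta.
$$

Every edge inside $S_y$ but not inside $S$ has an endpoint in $S_y\setminus S$, a set of weight $b$. The choice of $u$ therefore gives

$$
a-b=\delta-s(y)\le e(S_y)-e(S)\le b\,s(y)\le\delta b.
$$

This rearranges to $a-b\le\frac{\delta}{1+\delta}a$. Using also $z\le(3+\beta)a$, we get

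$$
a-b\le(1-z)_+(a-b)+z(a-b)\le\frac{\delta}{1+\delta}\,a(1-z)_++(3+\beta)\eta a.
$$

The last expression is nonnegative on all of $S$. Integrating, we obtain

$$
L\le\frac{\delta}{1+\delta}F+(3+\beta)\eta p_0.
$$

Combine this with (19), using $1+\delta=2+\eta\le2.05$:

$$
\frac{2F}{p_0}<(2+\eta)\bigl(\beta+(6+2\beta)\eta\bigr)\le0.009+12.4\,\eta. \tag{20}
$$

**A lower bound on $F$.** Let $\mathcal E$ be the set of ordered adjacent pairs in $S$. Its weight is $p_0$. For every $(x,y)\in\mathcal E$,

$$
(1-z(x))_++(1-z(y))_+\ge1-\min\{z(x),z(y)\}\ge1-\sqrt{z(x)z(y)}.
$$

The left side integrates over $\mathcal E$ to $2F$. By Cauchy–Schwarz,

$$
\int_{\mathcal E}\sqrt{z(x)z(y)}\le\sqrt{p_0}\int_Sz.
$$

With (18), this gives

$$
\frac{2F}{p_0}\ge1-3.01\sqrt{p_0}. \tag{21}
$$

Finally, (17), (20) and (21) imply

$$
1<0.629+3.01\sqrt{p_0}-6.2\,p_0\le0.629+\frac{3.01^2}{24.8}<0.995.
$$

This contradiction proves Theorem 3. ∎

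## 5. Even $r$

*Proof of Theorem 1 for even $r\ge500$.* By (5) and Theorem 3,

$$
D_2(G)\le\gamma_rn^2+\frac{2-r/249}{2(r-1)}\,t_r(G).
$$

The coefficient of $t_r(G)$ is negative, and $t_r(G)\ge0$. Thus $D_2(G)\le\gamma_rn^2$. Equality forces $t_r(G)=0$, so by Turán's theorem $G$ is complete $r$-partite with equal parts. ∎

*Proof of Theorem 2.* Rescale so that $|V|=r$, and put $t=t_r(G)$. For a random vertex $u$, apply Lemma 4(a) to $G-S_u$, and then use (2) and (3):

$$
D_r(G)\le\mathbb E\bigl[e(S_u)+t_{r-1}(G-S_u)\bigr]
=t-\frac r{2(r-1)}\mathbb E\bigl[(s(u)-1)^2\bigr]
\le t-\frac{2t^2}{r(r-1)}.
$$

The last step uses $\mathbb E[s(u)-1]=2t/r$. Now (5) gives

$$
D_2(G)\le\frac{r(r-2)}4+\frac t{r-1}-\frac{t^2}{(r-1)^2}\le\frac{r(r-2)}4+\frac14=\frac{(r-1)^2}4.
$$

Scaling back proves the theorem. ∎
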